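\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{Def}{Definition}

\begin{document}
\title[Askey-Wilson polynomials and the Szeg\H{o} recurrence]
{Non-symmetric Askey-Wilson polynomials: an approach through the
Szeg\H{o} recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Noumi and Stokman on the
bi-orthogonality relations of the non-symmetric Askey-Wilson polynomials.
This includes the residue formula for the diagonal terms, the inversion
of the non-symmetric Askey-Wilson transform, and the value of the
constant term. The polynomials satisfy Szeg\H{o}'s recurrence, and each
coefficient of this recurrence is found from a single linear equation.
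Integrating the recurrence, evaluating it at one point, and letting the
degree tend to infinity then gives the theorem. No structure theory of
Hecke algebras, no shift operators and no results on the symmetric
Askey-Wilson polynomials are needed. Duality and the (anti-)symmetric
bi-orthogonality relations are obtained as corollaries.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{}
The non-symmetric Askey-Wilson polynomials $P_n$ ($n\in\mathbb{Z}$) are
the Laurent polynomial eigenfunctions of a difference-reflection operator
$Y$. They are the rank one case of Sahi's \cite{S} non-symmetric
Koornwinder polynomials, and their symmetrizations are the polynomials of
Askey and Wilson \cite{AW}.

\subsection{}
The main theorem of Noumi and Stokman \cite{NS} has three parts. First,
the $P_n$ and their counterparts with inverted parameters are
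bi-orthogonal for an explicit complex weight \cite[6.7]{NS}. Second, after
a natural normalization the diagonal terms are inversely proportional to
the residues of the weight with dual parameters, and this inverts the
non-symmetric Askey-Wilson transform \cite[11.5]{NS}. Third, the constant
term and all other diagonal terms are explicit infinite products
\cite[12.7, 12.8]{NS}. We prove the three parts in proposition
\ref{biorth}, theorem \ref{main} and theorem \ref{norms} respectively, for
all parameters admitted in \cite[section 11]{NS}.

\subsection{}
The pairing of $x^i$ with $x^j$ depends only on $i-j$. For this reason
alone, the bi-orthogonal polynomials satisfy Szeg\H{o}'s recurrence. The
coefficient in the recurrence is the second coefficient of $P_n$, which
can be read off from the eigenvalue equation. We use the recurrence three
times. Its integral is the ratio of two consecutive diagonal terms. Its
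value at one point is the ratio of two consecutive normalizing constants.
Finally it bounds the polynomials, and this shows that the diagonal terms
tend to one.

\subsection{}
The proof in \cite{NS} reaches the residue formula through a basis theorem
and a presentation of the double affine Hecke algebra, two duality maps
of this algebra, the duality of the polynomials, and the intertwining
properties of two transforms. It obtains the normalizing constants from
intertwiners, and the constant term from a Weyl character formula and
shift operators. Macdonald \cite[chapter 6]{M} and Stokman \cite{St} also
work within the theory of affine Hecke algebras. Koornwinder and
Bouzeffour \cite{KB} prove a closely related orthogonality by taking as
known the orthogonality and the norms of two families of symmetric
Askey-Wilson polynomials. Van Horssen and Schl\"osser \cite{HS} compute
the diagonal terms with non-symmetric shift operators, which they build
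from the symmetric ones of \cite{AW} and \cite{KM}.

The proof in sections 2--5 uses none of these tools. It relies on linear
algebra, Cauchy's theorem and analytic continuation. Unlike the Hecke
algebraic method, it is confined to one variable.

\subsection{}
Several ingredients are known. The recurrence and the limit theorem for
the norms go back to Szeg\H{o} \cite{Sz}, and for complex weights to
Baxter \cite{B}; see also \cite{FW}. Their formulation in terms of Laurent
polynomials is that of Cantero, Moral and Vel\'azquez \cite{CMV}. We prove
the special cases that we need. The triangularity argument in \ref{poly},
the symmetry argument in \ref{biorth} and the relation between residues in
\ref{res} are adapted from \cite[3.4, 6.6, 11.4]{NS}. Lemma \ref{inverse}
is a familiar fact in the theory of Macdonald polynomials. In view of this
lemma, the recurrence is a form of Sahi's creation formulas, so that our
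induction on the degree runs parallel to the one sketched in
\cite[12.9]{NS}. The first few coefficients of $P_n$ were computed from
these creation formulas in \cite{BOSS}.

The closest precedent for our point of view is the work of Vinet and
Zhedanov \cite{VZ} on the case $q=1$. They identify the non-symmetric
Jacobi polynomials with the orthogonal Laurent polynomials for the Jacobi
weight on the circle. Another link between the rank one double affine
Hecke algebra and Szeg\H{o}'s recurrence, with measures supported on two
arcs, is given in \cite{TVZ}. The contribution of the present paper is to
show that the recurrence for the Askey-Wilson weight itself yields the
whole theorem.

\subsection{}
{\it Notations:} We put $(z;q)_m=\prod_{j=0}^{m-1}(1-q^jz)$ for
$0\leq m\leq\infty$, and $(z_1,\ldots,z_l;q)_m=\prod_i(z_i;q)_m$. Further,
$\mathcal{A}=\mathbb{C}[x^{\pm1}]$, and $\epsilon(n)$ equals $1$ for
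$n\geq0$ and $-1$ for $n<0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The polynomials and their second coefficients}

\subsection{}\label{param}
Fix $q\in\mathbb{C}$ with $0<|q|<1$. Let $a,b,c,d\in\mathbb{C}^*$ satisfy
\begin{equation}\label{generic}
abcd\notin q^{\mathbb{Z}},\qquad
ef\notin q^{\mathbb{Z}}\quad\text{for all } e,f\in\{a,b,c,d\}.
\end{equation}
The {\it dual parameters} are defined, with either choice of square root,
by
\[
\tilde a^2=abcd/q,\qquad \tilde a\tilde b=ab,\qquad
\tilde a\tilde c=ac,\qquad \tilde a\tilde d=ad.
\]
In \cite[section 11]{NS} the second condition in \eqref{generic} is
imposed on both sets of parameters, and this implies the first.

A tilde on an object means that it is formed with the dual parameters. A
prime means that $q,a,b,c,d,\tilde a$ are replaced by their inverses. The
present section is algebraic and applies to the inverted parameters as
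well.

We order the integers by $0\prec-1\prec1\prec-2\prec2\prec\cdots$. A
Laurent polynomial is {\it monic of degree $n$} if it equals $x^n$ plus a
linear combination of the $x^j$ with $j\prec n$.

\subsection{}\label{R}
For $u,v,p\in\mathbb{C}^*$ put
\[
\psi(x)=\frac{(1-ux)(1-vx)}{1-px^2},\qquad
(sf)(x)=f\Bigl(\frac1{px}\Bigr),\qquad R=1+\psi\,(s-1).
\]
Since $1-px^2$ divides $sf-f$, the operator $R$ preserves $\mathcal{A}$.
With $\theta=\psi(\infty)=-uv/p$ we have
\begin{equation}\label{psi}
\psi+s\psi=1+\theta,\qquad \psi'(x^{-1})=\theta^{-1}\psi(x),
\end{equation}
where the prime inverts $u,v,p$. We write $(s_1f)(x)=f(x^{-1})$.

\begin{lem}
{\bf (i)} $(R-1)(R+\theta)=0$ and $s_1R's_1=R^{-1}$.

{\bf (ii)} Let $m\geq1$ and $r\in\mathbb{C}$. With dots standing for
terms with intermediate exponents,
\begin{align*}
R(x^m+\cdots+rx^{-m})&=(1-\theta+\theta p^mr)\,x^m+\cdots+p^{-m}x^{-m},\\
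R(rx^{m-1}+\cdots+x^{-m})&=\theta p^mx^m+\cdots+(u+v+p^{1-m}r)\,x^{1-m}.
\end{align*}
\end{lem}
\begin{proof}
{\bf (i)} Put $D=R-1$. By \eqref{psi} we have $D^2=-(1+\theta)D$ and
$s_1R's_1=1+\theta^{-1}D$. Both claims follow.

{\bf (ii)} Expand $Rf=(1-\psi)f+\psi\,sf$ at $x=\infty$, where
$\psi=\theta+O(x^{-1})$, and at $x=0$, where $\psi=1-(u+v)x+O(x^2)$.
\end{proof}

\subsection{}\label{poly}
We need the operator $R$ for two choices of $(u,v,p)$:
\[
A=1+\psi_1(s_1-1)\quad\text{for }(a,b,1),\qquad
B=1+\psi_0(s_0-1)\quad\text{for }(c^{-1},d^{-1},q^{-1}).
\]
Thus $(s_0f)(x)=f(q/x)$. In the notation of \cite[2.19, 5.7]{NS} one has
$A=k_1T_1^{-1}$, $B=k_0^{-1}T_0$ and $\tilde a=k_0k_1$, so the
Cherednik-Dunkl operator is $Y=\tilde aA^{-1}B$. Put
\[
\lambda_m=q^m\quad(m\geq0),\qquad
\lambda_{-m}=\frac{q^{1-m}}{abcd}\quad(m\geq1).
\]

\begin{prop}
The operator $A^{-1}B$ has the simple eigenvalues $\lambda_n$
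\textup{(}$n\in\mathbb{Z}$\textup{)}. There is a unique
$P_n\in\mathcal{A}$, monic of degree $n$, such that $BP_n=\lambda_nAP_n$.
\end{prop}
\begin{proof}
By lemma \ref{R}{\bf (ii)} and $R1=1$, the operator $s_1R$ is triangular
on the monomials ordered by $\prec$. Its diagonal entry is $p^{-m}$ at
$x^m$ ($m\geq0$) and $\theta p^m$ at $x^{-m}$ ($m\geq1$). Hence
$A^{-1}B=(s_1A)^{-1}(s_1B)$ is triangular with diagonal entries
$\lambda_n$. These are distinct by \eqref{generic}.
\end{proof}

\begin{Def}
The $P_n$ are the monic non-symmetric Askey-Wilson polynomials. We put
$Q_n(x)=P_n'(x^{-1})$.
\end{Def}

\subsection{}\label{inverse}
The operator $A$ carries one family to the other.

\begin{lem}
$Q_n=\kappa_nAP_n$, where $\kappa_n=1$ for $n\geq0$ and
$\kappa_n=-1/(ab)$ for $n<0$. In particular
$Q_n(a^{-1})=\kappa_nP_n(a^{-1})$.
\end{lem}
\begin{proof}
Lemma \ref{R}{\bf (i)} gives $s_1(A')^{-1}B's_1=AB^{-1}$. This operator
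multiplies $AP_n=\lambda_n^{-1}BP_n$ by $\lambda_n^{-1}=\lambda_n'$. So
$s_1AP_n$ is a multiple of $P_n'$, the factor being the diagonal entry
$\kappa_n^{-1}$ of $s_1A$. The last claim holds because
$\psi_1(a^{-1})=0$.
\end{proof}

\subsection{}\label{second}
{\it For the rest of the paper, $k$ denotes the predecessor of $n\neq0$
in the order $\prec$.} So for $m\geq1$ we have $k=-m$ if $n=m$, and
$k=m-1$ if $n=-m$. We put $i=1$ in the first case and $i=0$ in the second.

The inverses of the eigenvalues of $Y$ are the points
\[
y_n=(\tilde a\lambda_n)^{-1}=\tilde a^{-\epsilon(n)}q^{-n},
\qquad n\in\mathbb{Z}.
\]
As $y_my_{-m}=1$ and $y_{-m}y_{m-1}=q$, the reflection $s_i$ interchanges
$y_k$ and $y_n$. Put
\[
t_n=\tilde\psi_i(y_k),\qquad t_n^*=\tilde\psi_i(y_n),\qquad
\theta_n=\tilde\psi_i(\infty),\qquad \rho_n=a^{-n-k}\kappa_k.
\]
Then $t_n+t_n^*=1+\theta_n$ by \eqref{psi}. Explicitly, for $m\geq1$ we
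have $\theta_m=-ab$, $\rho_m=-1/(ab)$, $\theta_{-m}=-b/a$, $\rho_{-m}=a$
and
\begin{equation}\label{table}
\begin{aligned}
t_m&=\frac{(1-q^mab)(1-q^{m-1}abcd)}{1-q^{2m-1}abcd},&
\frac{t_m^*}{\theta_m}&=\frac{(1-q^m)(1-q^{m-1}cd)}{1-q^{2m-1}abcd},\\
\frac{t_{-m}}{\theta_{-m}}&=
\frac{(1-q^{m-1}ac)(1-q^{m-1}ad)}{1-q^{2m-2}abcd},&
t_{-m}^*&=\frac{(1-q^{m-1}bc)(1-q^{m-1}bd)}{1-q^{2m-2}abcd}.
\end{aligned}
\end{equation}
All these numbers are finite and non-zero by \eqref{generic}.

\begin{prop}
Let $r_n$ be the coefficient of $x^k$ in $P_n$. Then
\[
r_n=\rho_n(t_n-1),\qquad r_n'=\rho_n^{-1}(\theta_n^{-1}t_n-1),\qquad
1-r_nr_n'=\theta_n^{-1}t_nt_n^*.
\]
\end{prop}
\begin{proof}
Compare the coefficients of $x^{-k}$ in $BP_n=\lambda_nAP_n$. By lemma
\ref{R}{\bf (ii)},
\begin{align*}
1+\frac{q-q^{1-m}r_m}{cd}&=q^m(1+ab-ab\,r_m),\\
\frac1c+\frac1d+q^{m-1}r_{-m}&=\frac{q^{1-m}}{abcd}\,(a+b+r_{-m}).
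\end{align*}
The solutions are
\[
r_m=\frac{q^m+q^{m-1}cd-q^{2m-1}cd(1+ab)}{1-q^{2m-1}abcd},\qquad
r_{-m}=\frac{q^{m-1}ab(c+d)-a-b}{1-q^{2m-2}abcd}.
\]
Hence $1-ab\,r_m=t_m$ and $1+r_{-m}/a=t_{-m}$, which is the first formula.
The second follows on inverting the parameters, since
$\rho_n'=\rho_n^{-1}$, and $t_n'=\theta_n^{-1}t_n$ by \eqref{psi}. Together
they give $1-r_nr_n'=\theta_n^{-1}t_n(1+\theta_n-t_n)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bi-orthogonality and the Szeg\H{o} recurrence}

\subsection{}\label{form}
The weight function and the bilinear form of \cite[6.2]{NS} are
\[
\Delta(x)=\frac{(x^2,q/x^2;q)_\infty}
{(ax,bx,cx,dx,qa/x,qb/x,c/x,d/x;q)_\infty},
\]
\[
\langle f,g\rangle=I(f\cdot s_1g),\qquad
I(f)=\frac1{2\pi\sqrt{-1}}\int_Cf(x)\Delta(x)\,\frac{dx}x.
\]
Here $C\subset\mathbb{C}^*$ is a positively oriented rectifiable Jordan
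curve with the points $eq^j$ ($e\in\{a,b,c,d\}$, $j\geq0$) inside and their
inverses outside. We put $h_n=\langle P_n,P_n'\rangle=I(P_nQ_n)$.
Cancelling factors, we find
\begin{equation}\label{invariant}
\begin{split}
\psi_1\Delta&=\frac{(qx^2,q/x^2;q)_\infty}
{(qax,qbx,cx,dx,qa/x,qb/x,c/x,d/x;q)_\infty},\\
\psi_0\Delta&=-\frac q{cd}\,\frac{(x^2,q^2/x^2;q)_\infty}
{(ax,bx,cx,dx,qa/x,qb/x,qc/x,qd/x;q)_\infty}.
\end{split}
\end{equation}
Thus $\psi_1\Delta$ is invariant under $s_1$, and $\psi_0\Delta$ under
$s_0$.

\subsection{}\label{small}
Call the parameters {\it small} if $|a|,|b|,|c|,|d|<|q|^{1/2}$. Then
$\Delta$ is holomorphic on the annulus $|q|^{1/2}\leq|x|\leq1$, and $I(f)$
is the mean value of $f\Delta$ over any circle in this annulus centred at
$0$.

It is enough to prove the identities in \ref{biorth}, \ref{szego} and
\ref{norms} for small parameters. Indeed, \eqref{generic} removes a locally
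finite family of hypersurfaces from $(\mathbb{C}^*)^4$, so it defines a
connected open set. The coefficients of $P_n$ and $Q_n$ are holomorphic on
this set. So are the moments $I(x^j)$, because a contour that is admissible
at one point is admissible at all nearby points.

\subsection{}\label{biorth}
The first part of the theorem follows from \eqref{invariant}.

\begin{prop}[Bi-orthogonality]
$\langle P_l,P_n'\rangle=0$ for $l\neq n$.
\end{prop}
\begin{proof}
Let the parameters be small. For $f,g\in\mathcal{A}$, the function
\[
(Af\cdot g-f\cdot Ag)\,\Delta=(s_1f\cdot g-f\cdot s_1g)\,\psi_1\Delta
\]
is odd under $s_1$. Since $s_1$ acts on the circle $|x|=1$ as a
reflection, its mean value there is zero. So $I(Af\cdot g)=I(f\cdot Ag)$.
The same holds for $B$, by the reflection $s_0$ of the circle
$|x|=|q|^{1/2}$. Therefore
\[
\lambda_lI(P_l\cdot AP_n)=I(BP_l\cdot P_n)=I(P_l\cdot BP_n)
=\lambda_nI(P_l\cdot AP_n).
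\]
Now use $\lambda_l\neq\lambda_n$ and lemma \ref{inverse}.
\end{proof}

\subsection{}\label{szego}
The next result is the only further property of the polynomials that we
need.

\begin{prop}[Szeg\H{o} recurrence]
For $n\neq0$ we have
\begin{equation}\label{rec}
P_n=x^{n+k}Q_k+r_nP_k,\qquad Q_n=x^{-n-k}P_k+r_n'Q_k,
\end{equation}
\begin{equation}\label{hrec}
h_n=(1-r_nr_n')\,h_k=\theta_n^{-1}t_nt_n^*\,h_k.
\end{equation}
\end{prop}
\begin{proof}
Let the parameters be small. No $h_j$ vanishes, for otherwise
$I(P_jf)=0$ for all $f\in\mathcal{A}$, and every Laurent coefficient of
$P_j\Delta$ on the annulus would be zero. Hence the form is non-degenerate
on $V=\operatorname{span}\{x^j\,|\,j\prec k\}$. Moreover
$\langle P_l,V\rangle=\langle V,P_l'\rangle=0$ for $l=k,n$.

The integers $j\prec k$ are those lying strictly between $k$ and $n$ on
the real line. They are permuted by $j\mapsto n+k-j$. So
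$x^{n+k}Q_k\in x^n+V$, and
\[
\langle x^{n+k}Q_k,x^j\rangle=\langle x^{n+k-j},P_k'\rangle=0,
\qquad j\prec k.
\]
Thus $f=P_n-x^{n+k}Q_k-r_nP_k$ lies in $V$ and satisfies
$\langle f,V\rangle=0$, whence $f=0$. The same argument in the other
variable of the form gives $P_n'=x^{n+k}s_1P_k+r_n'P_k'$, which is the
second formula in \eqref{rec}. Finally, \eqref{rec} implies
\[
(P_n-r_nP_k)(Q_n-r_n'Q_k)=P_kQ_k.
\]
Applying $I$ we get $h_n+r_nr_n'h_k=h_k$, and proposition \ref{second}
completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The diagonal terms and the constant term}

\subsection{}\label{limit}
Formula \eqref{hrec} determines the $h_n$ up to a common factor. We find
this factor by letting the degree tend to infinity.

\begin{lem}
For small parameters, $h_{-m}\to1$ as $m\to\infty$.
\end{lem}
\begin{proof}
Take for $C$ the circle $|x|=|q|^{1/4}$. Let $M_n$ be the larger of the
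maxima of $|x^{-n}P_n|$ and $|x^nQ_n|$ on $C$. By \ref{second}, all $r_n$
and $r_n'$ are bounded, and $r_m$ and $r_{-m}'$ are $O(|q|^m)$. So
$r_nx^{k-n}$ and $r_n'x^{n-k}$ are $O(|q|^{|n|/2})$ on $C$, and
\eqref{rec} gives $M_n\leq\bigl(1+O(|q|^{|n|/2})\bigr)M_k$. Hence the
$M_n$ are bounded.

The expansion
\[
G(x)=\frac{(qa/x,qb/x,c/x,d/x;q)_\infty}{(q/x^2;q)_\infty}
=1+\sum_{j\geq1}g_jx^{-j}
\]
converges absolutely on $C$. The function
$G\Delta=(x^2;q)_\infty/(ax,bx,cx,dx;q)_\infty$ and the polynomial
$x^mP_{-m}$ are holomorphic in the unit disc and equal to $1$ at $0$. So
$I(x^mP_{-m}G)=1$. On the other hand,
$I(x^{m-j}P_{-m})=\langle P_{-m},x^{j-m}\rangle$ equals $h_{-m}$ for $j=0$
and vanishes for $0<j<2m$. Therefore
\[
|1-h_{-m}|\leq M_{-m}\,\max_C|\Delta|\,\sum_{j\geq2m}|g_j|\,|q|^{-j/4},
\]
and the right hand side tends to zero.
\end{proof}

\subsection{}\label{norms}
This gives the evaluations of \cite[12.7, 12.8]{NS}.

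\begin{thm}[Diagonal terms]
For $m\geq0$ and $m\geq1$ respectively,
\begin{align*}
h_m&=\frac{(q^{2m}abcd,q^{2m}abcd;q)_\infty}
{(q^{m+1},q^{m+1}ab,q^mac,q^mad,q^mbc,q^mbd,q^mcd,q^mabcd;q)_\infty},\\
h_{-m}&=\frac{(q^{2m-1}abcd,q^{2m-1}abcd;q)_\infty}
{(q^m,q^mab,q^mac,q^mad,q^mbc,q^mbd,q^{m-1}cd,q^{m-1}abcd;q)_\infty}.
\end{align*}
In particular
\[
\langle1,1\rangle=\frac{(abcd;q)_\infty}{(q,qab,ac,ad,bc,bd,cd;q)_\infty}.
\]
\end{thm}
\begin{proof}
Let $H_n$ be the asserted value of $h_n$. By \eqref{table} we have
$H_n/H_k=\theta_n^{-1}t_nt_n^*$, so $h_n/H_n$ is independent of $n$ by
\eqref{hrec}. Clearly $H_{-m}\to1$. Lemma \ref{limit} shows that
$h_n=H_n$ for small parameters, which suffices by \ref{small}.
\end{proof}

By continuity, the formula for $\langle1,1\rangle$ needs no condition on
$abcd$. Likewise proposition \ref{biorth} and the formulas for $h_n$
persist for those $abcd\in q^{\mathbb{Z}}$ for which the $\lambda_n$
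remain distinct.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The residue formula and the inverse transform}

\subsection{}\label{eval}
We now evaluate the recurrence at $x=a^{-1}$.

\begin{lem}
For $n\neq0$ we have
\[
P_n(a^{-1})=\rho_nt_n\,P_k(a^{-1}),\qquad
Q_n(a^{-1})=\rho_n^{-1}\theta_n^{-1}t_n\,Q_k(a^{-1}).
\]
\end{lem}
\begin{proof}
By lemma \ref{inverse}, $x^{n+k}Q_k=\rho_nP_k$ at $x=a^{-1}$. So by
\eqref{rec} the two factors are $\rho_n+r_n$ and $\rho_n^{-1}+r_n'$. Apply
proposition \ref{second}.
\end{proof}

Multiplying these factors gives the evaluation formulas
\cite[10.2]{NS}:
\[
P_m(a^{-1})=\frac{(qab,ac,ad;q)_m}{a^m(q^mabcd;q)_m},\qquad
P_{-m}(a^{-1})=
-\frac{b\,(qab;q)_{m-1}(ac,ad;q)_m}{a^{m-1}(q^{m-1}abcd;q)_m}.
\]
These values are non-zero, so we may put $E_n=P_n/P_n(a^{-1})$ and
$E_n'=P_n'/P_n'(a)$. In \cite{NS} these polynomials are called
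$E_{\gamma_n}$ and $E'_{\gamma_n^{-1}}$, where $\gamma_n=y_n^{-1}$.

\subsection{}\label{res}
The dual weight $\tilde\Delta(y)$ has a simple pole at each $y_n$. Indeed,
exactly one factor of $(\tilde ay,q\tilde a/y;q)_\infty$ vanishes there.
The factors of the other products take values $1-q^jz^{\pm1}$ with
$z\in\{ab,ac,ad,bc,bd,cd,abcd\}$, which are non-zero by \eqref{generic}.
As in \cite[11.3]{NS}, put
\[
w(y_n)=\epsilon(n)\operatorname*{Res}_{y=y_n}\frac{\tilde\Delta(y)}y\neq0.
\]

\begin{lem}
$t_n^*\,w(y_n)=t_n\,w(y_k)$ for $n\neq0$.
\end{lem}
\begin{proof}
By \eqref{invariant}, the differential $\tilde\psi_i\tilde\Delta\,dy/y$
changes sign under $s_i$. So its residues at $y_n$ and $y_k$ are opposite.
Also $\epsilon(n)=-\epsilon(k)$.
\end{proof}

\subsection{}\label{main}
Let $F$ be the space of finitely supported functions on
$\Sigma=\{y_n\}_{n\in\mathbb{Z}}$. The non-symmetric Askey-Wilson transform
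$\mathcal{F}:\mathcal{A}\to F$ and the map $\mathcal{G}:F\to\mathcal{A}$
are given by
\[
(\mathcal{F}f)(y_n)=\langle f,E_n'\rangle,\qquad
\mathcal{G}g=\sum_{n\in\mathbb{Z}}g(y_n)\,w(y_n)\,E_n.
\]
The constant $K=w(y_0)\langle1,1\rangle$ is non-zero by theorem
\ref{norms}. We can now prove \cite[theorem 11.5]{NS}.

\begin{thm}
{\bf (i)} For all $n\in\mathbb{Z}$,
\[
\frac{\langle E_n,E_n'\rangle}{\langle1,1\rangle}=\frac{w(y_0)}{w(y_n)}.
\]

{\bf (ii)} $\mathcal{G}\circ\mathcal{F}=K\,\mathrm{Id}_{\mathcal{A}}$ and
$\mathcal{F}\circ\mathcal{G}=K\,\mathrm{Id}_F$.
\end{thm}
\begin{proof}
{\bf (i)} Put
$N_n=\langle E_n,E_n'\rangle=h_n/\bigl(P_n(a^{-1})Q_n(a^{-1})\bigr)$. By
\eqref{hrec}, lemma \ref{eval} and lemma \ref{res},
\[
\frac{N_n}{N_k}=\frac{\theta_n^{-1}t_nt_n^*}{\theta_n^{-1}t_n^2}
=\frac{t_n^*}{t_n}=\frac{w(y_k)}{w(y_n)}.
\]
Hence $N_nw(y_n)=N_0w(y_0)=K$ for all $n$.

{\bf (ii)} Let $\delta_n\in F$ be the indicator function of $y_n$. Then
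$\mathcal{G}\delta_n=w(y_n)E_n$, and $\mathcal{F}E_n=N_n\delta_n$ by
proposition \ref{biorth}. The $E_n$ form a basis of $\mathcal{A}$ and the
$\delta_n$ form a basis of $F$, so the claim follows from {\bf (i)}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Duality and the (anti-)symmetric polynomials}

\subsection{}
The proof of the main theorem is complete. We add two consequences of the
recurrence. The first is Sahi's duality, see \cite{S} and
\cite[10.7]{NS}. Put $\tilde y_j=a^{-\epsilon(j)}q^{-j}$, and assume that
the dual parameters also satisfy \eqref{generic}.

\begin{cor}[Duality]
$E_n(\tilde y_j)=\tilde E_j(y_n)$ for all $j,n\in\mathbb{Z}$.
\end{cor}
\begin{proof}
We can rewrite \eqref{rec} as
\[
x^{n+k}Q_k=P_n-r_nP_k,\qquad x^{n+k}Q_n=r_n'P_n+(1-r_nr_n')P_k.
\]
Divide these identities by their values at $a^{-1}$, which are
$\rho_nP_k(a^{-1})$ and $\theta_n^{-1}t_nP_k(a^{-1})$. By \ref{inverse},
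\ref{second} and \ref{eval} the result is
\begin{equation}\label{spectral}
\begin{split}
(ax)^{n+k}AE_k&=E_k+t_n(E_n-E_k),\\
(ax)^{n+k}AE_n&=E_n+t_n^*(E_k-E_n).
\end{split}
\end{equation}
Since $\tilde\psi_1(y_0)=0$, the formulas for $\tilde A$ and $\tilde B$
define operators on the functions on $\Sigma$. Fix $x\in\mathbb{C}^*$ and
put $g(y_l)=E_l(x)$. Then \eqref{spectral} and $AE_0=E_0$ say that
$(\tilde Ag)(y_l)=(AE_l)(x)$ and $(\tilde Bg)(y_l)=(ax)^{-1}(AE_l)(x)$ for
all $l$. Hence
\[
\tilde Bg=(ax)^{-1}\tilde Ag,\qquad g(y_0)=1.
\]
These conditions determine $g$. Indeed, as $t_n\neq0$, the equation at
$y_k$ expresses $g(y_n)$ in terms of earlier values. For $x=\tilde y_j$ we
have $(ax)^{-1}=\tilde\lambda_j$, so the restriction of $\tilde E_j$ to
$\Sigma$ satisfies the same conditions.
\end{proof}

Both sides of the duality are rational in the parameters, so it extends to
all parameters for which they are defined.

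\subsection{}
For $m\geq1$, the symmetric and anti-symmetric polynomials $P_m^+$ and
$P_m^-$ of \cite[5.3]{NS} are the eigenvectors of $A$ in
$P_m+\mathbb{C}P_{-m}$ with eigenvalues $1$ and $ab$ respectively. Further,
$P_0^+=1$.

\begin{cor}
The families $\{P_m^\pm\}$ and $\{P_m^{\pm\,\prime}\}$ are bi-orthogonal,
and for $m\geq1$,
\[
\langle P_m^+,P_m^{+\,\prime}\rangle=(1-ab)\,\frac{h_m}{t_m},\qquad
\langle P_m^-,P_m^{-\,\prime}\rangle=(1-ab)\,\frac{h_m}{t_m^*}.
\]
\end{cor}
\begin{proof}
By lemma \ref{inverse} and \eqref{rec}, we have
$AP_{-m}=\theta_mP_m+(1-t_m)P_{-m}$. Since $(A-1)(A-ab)=0$, applying
$A-ab$ and $A-1$ to $P_{-m}$ gives the eigenvectors. Inverting the
parameters as well, we obtain
\begin{align*}
P_m^+&=P_m+\theta_m^{-1}t_m^*P_{-m},&
P_m^-&=P_m-\theta_m^{-1}t_mP_{-m},\\
P_m^{+\,\prime}&=P_m'+t_m^*P_{-m}',&
P_m^{-\,\prime}&=P_m'-t_mP_{-m}'.
\end{align*}
All claims now follow from proposition \ref{biorth}, from
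$h_m=\theta_m^{-1}t_mt_m^*h_{-m}$, and from $t_m+t_m^*=1-ab$.
\end{proof}

\subsection{}
The equation $AP_m^+=P_m^+$ means that $s_1P_m^+=P_m^+$. By lemma
\ref{inverse} we also have $s_1P_m^{+\,\prime}=Q_m+t_m^*Q_{-m}=AP_m^+$, so
that $P_m^{+\,\prime}=P_m^+$. Write $\Delta=(s_1\psi_1)\Delta_+$, where
\[
\Delta_+(x)=\frac{(x^2,x^{-2};q)_\infty}
{(ax,a/x,bx,b/x,cx,c/x,dx,d/x;q)_\infty},
\]
and let $(\cdot,\cdot)$ be the form of \ref{form} with $\Delta_+$ in place
of $\Delta$. Averaging the integrand over $s_1$ and using \eqref{psi} gives
$\langle f,g\rangle=\frac12(1-ab)(f,g)$ for symmetric $f$ and $g$. We
recover the integral and the orthogonality relations of Askey and Wilson
\cite{AW}:
\[
(1,1)=\frac{2\,(abcd;q)_\infty}{(q,ab,ac,ad,bc,bd,cd;q)_\infty},\qquad
(P_l^+,P_m^+)=\frac{2h_m}{t_m}\,\delta_{l,m}\quad(l\geq0,\ m\geq1).
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
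\end{document}
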